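# Continuous approximation of monotone multifunctions in nonreflexive Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, on every Banach space, every monotone multifunction can be approximated by single-valued, norm-to-norm continuous monotone maps. This provides Yosida approximants for all maximally monotone multifunctions, with no condition on the space or on the multifunction. It also shows that the Browder–Minty theorem for continuous maps characterizes reflexivity.

## 0 Introduction

In this paper, we extend the regularization of monotone multifunctions to arbitrary Banach spaces. Simons [23], building on Marques Alves–Svaiter [19], recovered much of the reflexive theory for maximally monotone sets of type (NI). Outside that class, the reflexive theory breaks down in many places. Gossez [13] showed that a coercive maximally monotone multifunction need not have dense range, and Yang [25] and Boţ [2] have recently shown that Rockafellar's sum theorem fails. We show that *approximation by continuous monotone maps survives for every space and every monotone multifunction*.

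In a suitably renormed reflexive space, such approximations are the Yosida approximants of Brezis–Crandall–Pazy [4]; see [11] for recent work in Hilbert spaces. Gossez [12] treated multifunctions of dense type in nonreflexive spaces, and Tran–Nguyen–Hien [24] study Yosida approximation for type (D) when the dual is strictly convex. The closest result that we know for general spaces and multifunctions is due to Fitzpatrick–Phelps [10], whose approximants are bounded and everywhere defined, but multivalued. In the other direction, the partitions of unity used by Michael [20] and Cellina [7] produce continuous maps, but destroy monotonicity. No construction through smooth convex functions can work in general, since such functions are scarce outside Asplund spaces.

In Definition 1.1, we introduce the *record function* of a bounded function on a well-ordered set. It depends monotonically and continuously on that function, and it takes the place of a smooth norm. The quadratic identity behind it is the one that underlies Gossez's operator in [13]. The use of a well-ordering to choose among functionals is familiar from the selection theorems of Jayne–Rogers [17].

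The main step is Theorem 2.4. It replaces a *metrically monotone* map by the average of two nearby maps, one of which is continuous, without losing monotonicity. In Section 3, we iterate this in the manner of [20]. Our main result, Theorem 3.3, is that *if $S$ is a monotone map on an open convex subset of any Banach space, then there is a continuous, locally uniformly monotone map $T$ such that each $Tx$ lies within $\varepsilon$ of the weak\* closed convex hull of the values of $S$ at points as near to $x$ as we please.* Remark 3.5 shows that three natural strengthenings are false.

In Section 4, we deal with arbitrary domains. Theorems 4.2 and 4.3 give *every* maximally monotone set a sequence of continuous monotone Yosida approximants, which recover its domain and its elements of least norm. For sets of type (NI), the results of [23] then give an estimate in norm for the graphs.

In Section 5, we prove that *every nonreflexive Banach space carries a continuous, coercive, locally uniformly monotone map whose range is not dense.* The Appendix, Section 6, contains the standard existence theorem that we use in Sections 1 and 2.

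## 1 Record functions

Throughout, $E$ is a nonzero real Banach space and $U$ is a nonempty open convex subset of $E$. We write $B(x,\eta)$ for a closed ball in $E$, and $B^*$ for the closed unit ball of $E^*$. A *map* is single-valued, and *continuous* refers to the norm topologies. For $S\colon U\to E^*$, we put
$$q_S(x,y):=\langle x-y,Sx-Sy\rangle,$$
so that $S$ is monotone when $q_S\ge0$. By Rockafellar's theorem [21], a monotone map on $U$ is locally bounded.

**Definition 1.1.** Let $(\Gamma,\preceq)$ be a nonempty well-ordered set and $g\in\ell_\infty(\Gamma)$. The *record function* $Rg$ is defined by
$$(Rg)(\alpha):=\Big(g(\alpha)-\sup\big(\{0\}\cup\{g(\beta)\colon\beta\prec\alpha\}\big)\Big)^+ .$$
Adjoining to $\Gamma$ further indices at which $g\le0$ merely extends $Rg$ by zero.

**Lemma 1.2.** *Let $g,g'\in\ell_\infty(\Gamma)$, $r:=Rg$ and $r':=Rg'$.*

(a) *$r\ge0$, $r\in\ell_1(\Gamma)$ and $\|r\|_1=\sup g^+$.*

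(b) *$\langle r-r',g-g'\rangle\ge\frac12\|r-r'\|_2^2+\frac12\big(\|r\|_1-\|r'\|_1\big)^2$. In particular, $\langle r,g\rangle\ge\frac12\|r\|_1^2$.*

(c) *If $u_j,u\in\ell_1(\Gamma)$ are nonnegative, $u_j\to u$ pointwise and $\|u_j\|_1\to\|u\|_1$, then $\|u_j-u\|_1\to0$.*

(d) *$R\colon\ell_\infty(\Gamma)\to\ell_1(\Gamma)$ is continuous.*

**Proof.** Write $(Vu)(\alpha):=\sum_{\beta\preceq\alpha}u(\beta)$. We claim that $(Vr)(\alpha)=\sup_{\beta\preceq\alpha}g^+(\beta)$. If this holds for all predecessors of $\alpha$, then $\sum_{\beta\prec\alpha}r(\beta)$ is the supremum in Definition 1.1, and adding $r(\alpha)$ gives the formula at $\alpha$. The claim follows by transfinite induction, and (a) is a consequence.

We have $g\le Vr$, with equality wherever $r>0$. Thus $\langle r-r',g-Vr\rangle\ge0$ and, likewise, $\langle r'-r,g'-Vr'\rangle\ge0$. Adding these, with $u:=r-r'$, we get
$$\langle u,g-g'\rangle\ge\langle u,Vu\rangle=\sum_{\beta\preceq\alpha}u(\alpha)u(\beta)=\tfrac12\sum_\alpha u(\alpha)^2+\tfrac12\Big(\sum_\alpha u(\alpha)\Big)^2 .$$
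This gives (b), the last assertion being the case $g'=0$.

Part (c) is Scheffé's lemma: apply dominated convergence in
$$\|u_j-u\|_1=\|u_j\|_1-\|u\|_1+2\sum(u-u_j)^+.$$
Finally, each coordinate of $Rg$ and the number $\|Rg\|_1$ depend continuously on $g$, so (d) follows from (c). ∎

**Definition 1.3.** Let $S\colon U\to E^*$ be monotone. We say that $S$ is *locally uniformly monotone* if, for all $x,y_j\in U$, $q_S(y_j,x)\to0$ implies $y_j\to x$. We say that $S$ is *metrically monotone* if there is a metric $d$ on $U$, inducing the norm topology, such that $q_S\ge d^2$. Neither property is lost by adding a monotone map.

**Lemma 1.4.** *There is a metrically monotone map $M\colon E\to B^*$.*

**Proof.** Well-order $\Gamma:=B(0,1)$. For $h\in E^*$, let $r_h:=R(h|_\Gamma)$ and
$$Nh:=\sum_{a\in\Gamma}r_h(a)\,a\in E.$$
By Lemma 1.2, $\|r_h\|_1=\|h\|$, the map $N$ is continuous, $N0=0$, and
$$\langle Nh-Nk,h-k\rangle\ge d_0(h,k)^2:=\tfrac12\|r_h-r_k\|_2^2+\tfrac12(\|h\|-\|k\|)^2 .$$
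Here $d_0$ is a pseudometric. By Lemma 1.2(c),
$$d_0(h_j,h)\to0\quad\Longrightarrow\quad \|h_j\|\to\|h\|\ \text{ and }\ Nh_j\to Nh. \tag{1.4.1}$$

For $n\ge1$ and $x\in E$, Theorem 6.1 provides $h_n(x)\in nB^*$ such that
$$\langle Nh_n(x)-x,\,k-h_n(x)\rangle\ge0\quad\text{for all }k\in nB^*. \tag{1.4.2}$$
Taking $k=0$ gives $\frac12\|h_n(x)\|^2\le\langle x,h_n(x)\rangle$, and so $\|h_n(x)\|\le2\|x\|$. If $\|h_n(x)\|<n$, then (1.4.2) gives $Nh_n(x)=x$. Using (1.4.2) at both $x$ and $y$, we obtain
$$\langle x-y,h_n(x)-h_n(y)\rangle\ge d_0\big(h_n(x),h_n(y)\big)^2 .$$

Now put
$$Mx:=\sum_{n\ge1}\frac{h_n(x)}{n2^n},\qquad d(x,y)^2:=\sum_{n\ge1}\frac{d_0\big(h_n(x),h_n(y)\big)^2}{n2^n}.$$
Then $\|Mx\|\le1$, $d$ is a pseudometric, and
$$d(x,y)^2\le q_M(x,y)\le2\|x-y\|. \tag{1.4.3}$$
Thus norm convergence implies $d$-convergence. Conversely, suppose that $d(x_j,x)\to0$, and fix $n>2\|x\|$. By (1.4.1), $\|h_n(x_j)\|<n$ for large $j$, and then $x_j=Nh_n(x_j)\to Nh_n(x)=x$. Hence $d$ is a metric that induces the norm topology. ∎

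## 2 Metrically monotone maps

**Definition 2.1.** For $S\colon U\to E^*$, $x\in U$ and $\eta\ge0$, let
$$K_S(x,\eta):=\overline{\operatorname{co}}^{\,w^*}S\big(U\cap B(x,\eta)\big)+\eta B^* .$$
This set is convex and weak\* closed, it increases with $\eta$, and its diameter is $\operatorname{diam}S(U\cap B(x,\eta))+2\eta$. Clearly,
$$\|y-x\|\le\xi\quad\Longrightarrow\quad K_S(y,\eta)+\xi B^*\subset K_S(x,\eta+\xi). \tag{2.1.1}$$

We will choose several scale functions with the help of the next lemma.

**Lemma 2.2.** *Let $d$ be a metric inducing the norm topology of $U$, and $\kappa>0$. Let $P(x,\eta)$ be a statement about $x\in U$ and $\eta>0$ that remains true when $\eta$ is decreased. Suppose that each point of $U$ has a neighborhood on which $P$ holds with a common value of $\eta$. Then there is a function $\rho\colon U\to\,]0,1]$, $\kappa$-Lipschitz for $d$, such that $P(x,\rho(x))$ holds for all $x\in U$.*

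**Proof.** The function $\varphi(x):=\frac12\sup\{\eta\in\,]0,1]\colon P(x,\eta)\}$ is locally bounded away from $0$. Take $\rho(x):=\inf_{y\in U}[\varphi(y)+\kappa d(x,y)]$. ∎

The supremum over $a$ of the function $g$ below measures how far $(x,h)$ is from being monotonically related to $S$, as in the definition of the Fitzpatrick function [9]. We work with its records instead of its supremum.

**Lemma 2.3.** *Let $S\colon U\to E^*$ be monotone and $x\in U$. Let $\Gamma\subset U$ be a bounded, well-ordered neighborhood of $x$ on which $S$ is bounded. Let $w\colon\Gamma\to\,]0,1]$ satisfy $\inf w>0$. For $(h,t)\in E^*\times\mathbb R$, define functions on $\Gamma$ by*
$$g(a):=t+\langle a-x,h-Sa\rangle,\qquad \mu:=R(g/w)/w .$$
*Then we can choose $(h,t)$ so that*
$$\sum_a\mu(a)=1,\qquad\sum_a\mu(a)\,a=x,\qquad t\ge0,\qquad g\le2w(x)\ \text{ on }\Gamma .$$

**Proof.** For $z=(h,t)$, let
$$Wz:=\Big(\sum_a\mu(a)(a-x),\ \sum_a\mu(a)-1\Big)\in E\times\mathbb R .$$
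By Lemma 1.2(d), $W$ is continuous. It is monotone because, with the obvious notation,
$$\langle Wz-Wz',z-z'\rangle=\langle\mu-\mu',g-g'\rangle=\langle w\mu-w\mu',\,g/w-g'/w\rangle\ge0 .$$
Write $s:=\|w\mu\|_1$. From Lemma 1.2(a,b),
$$g\le ws\le s\qquad\text{and}\qquad\langle\mu,g\rangle\ge\tfrac12s^2. \tag{2.3.1}$$

Choose $\sigma,c>0$ such that $B(x,\sigma)\subset\Gamma$ and $|\langle a-x,Sa\rangle|\le cw(a)$ on $\Gamma$. Then (2.3.1) gives $t+\sigma\|h\|\le s+c$, and also
$$\langle Wz,z\rangle=\langle\mu,g\rangle+\sum_a\mu(a)\langle a-x,Sa\rangle-t\ge\tfrac12s^2-cs-t .$$
So, if $\langle Wz,z\rangle\le0$, then
$$\tfrac12s^2-cs\le t\le s+c-\sigma\|h\|.$$
These inequalities bound $s$, then $t$, and then $\|h\|$. Let $Q$ be a closed ball about $0$ in $E^*\times\mathbb R$ whose interior contains all such $z$. The point $z\in Q$ supplied by Theorem 6.1 satisfies $\langle Wz,z\rangle\le0$. It is therefore interior to $Q$, and so $Wz=0$. This gives the two equalities.

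For this $z$, we have $\sum\mu(a)(a-x)=0$, and consequently
$$\langle\mu,g\rangle=t-\sum_a\mu(a)\,q_S(a,x)\le t.$$
By (2.3.1), $\frac12s^2\le t=g(x)\le w(x)s$. Hence $t\ge0$ and $g\le s\le2w(x)$. ∎

**Theorem 2.4.** *Let $S\colon U\to E^*$ be metrically monotone and $\delta\colon U\to\,]0,\infty[$ be continuous. Then there are maps $C,D\colon U\to E^*$ such that $C$ is continuous, $C+D$ is monotone and, for all $x\in U$,*
$$Cx,\ Dx\in K_S(x,\delta(x)).$$

**Proof.** Let $d$ be as in Definition 1.3. By Lemma 2.2 and local boundedness, we may decrease $\delta$ so that it is $1$-Lipschitz for the norm, $\delta\le1$ and, for all $x\in U$,
$$B(x,3\delta(x))\subset U\qquad\text{and}\qquad\|Sa\|\le\frac1{2\delta(x)}\ \text{ on }B(x,3\delta(x)). \tag{2.4.1}$$
Since $d$ induces the norm topology, Lemma 2.2 also provides a positive function $\rho\le\delta$, $\frac12$-Lipschitz for $d$, such that
$$\Gamma_x:=\{a\in U\colon d(a,x)\le\rho(x)\}\subset B(x,\delta(x)).$$
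Put $w:=\rho^4/32$. Since $\rho\ge\rho(x)/2$ on $\Gamma_x$, the function $w$ is bounded away from $0$ there.

Fix one well-ordering of $U$. For each $x\in U$, apply Lemma 2.3 to $\Gamma_x$, obtaining $h_x$, $t_x$ and $\mu_x$. Extend $\mu_x$ by zero to $U$, and define
$$g_x(a):=t_x+\langle a-x,h_x-Sa\rangle\qquad\text{for all }a\in U.$$
Let
$$Cx:=\sum_a\mu_x(a)\,Sa,\qquad Dx:=h_x .$$
Clearly $Cx\in K_S(x,\delta(x))$.

We first prove that
$$g_x\le0\quad\text{on }U\setminus\Gamma_x. \tag{2.4.2}$$
Let $a\in U\setminus\Gamma_x$, and write $e(y):=\langle y-x,Sy-h_x\rangle=t_x-g_x(y)$. By the continuity of $d$, there is a point $c$ on the segment from $x$ to $a$ with $d(c,x)=\rho(x)$. There is also a point $b=x+\theta(c-x)$, with $0<\theta<1$, such that $d(b,x)=\rho(x)/2$. Then $b,c\in\Gamma_x$ and $d(c,b)\ge\rho(x)/2$. From (2.4.1),
$$\rho(x)^2/4\le q_S(b,x)\le\|b-x\|/\delta(x)\le\theta .$$
Lemma 2.3 gives $e(b)\ge t_x-2w(x)$ and $t_x\ge0$. Therefore
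$$e(c)=\frac{q_S(c,b)}{1-\theta}+\frac{e(b)}\theta\ \ge\ \frac{\rho(x)^2}4+t_x-\frac{8w(x)}{\rho(x)^2}=t_x .$$
Finally, $a-x=\lambda(c-x)$ with $\lambda>1$, and monotonicity gives $e(a)\ge\lambda e(c)\ge t_x$. This proves (2.4.2).

It follows that $e(a)\ge-2w(x)\ge-\delta(x)^2$ for all $a\in U$. If $\|u\|=1$, then the choice $a:=x+\delta(x)u$ yields
$$\langle u,h_x\rangle\le\langle u,Sa\rangle+\delta(x)\le\sup\big\langle u,K_S(x,\delta(x))\big\rangle .$$
By separation in the weak\* topology, $Dx\in K_S(x,\delta(x))$.

Now let $x,y\in U$. The functions $g_x/w$ and $g_y/w$ are bounded on $\Gamma_x\cup\Gamma_y$. By (2.4.2), their record functions on this set are $w\mu_x$ and $w\mu_y$. Moreover,
$$g_x(a)-g_y(a)=\langle x-y,Sa\rangle+\langle a,h_x-h_y\rangle+\gamma,$$
where $\gamma$ does not depend on $a$. Since $\mu_x$ and $\mu_y$ have mass $1$ and barycenters $x$ and $y$, Lemma 1.2(b) gives
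$$q_{C+D}(x,y)=\langle\mu_x-\mu_y,g_x-g_y\rangle\ge\tfrac12\sum_aw(a)^2\big(\mu_x(a)-\mu_y(a)\big)^2. \tag{2.4.3}$$
In particular, $C+D$ is monotone.

It remains to prove that $C$ is continuous at $x$. If $\|y-x\|\le\delta(x)$, then $\delta(y)\le2\delta(x)$. Thus $\Gamma_y\subset B(x,3\delta(x))$, and $Cy$ and $Dy$ lie in the bounded set $K_S(x,3\delta(x))$. So the left side of (2.4.3) tends to $0$ as $y\to x$, and hence $\mu_y\to\mu_x$ pointwise. By Lemma 1.2(c) and (2.4.1),
$$\|Cy-Cx\|\le\frac{\|\mu_y-\mu_x\|_1}{2\delta(x)}\to0 .$$
This completes the proof of Theorem 2.4. ∎

## 3 Approximation by continuous monotone maps

For a locally bounded map $S$ on $U$, we define the *oscillation* of $S$ by
$$o_S(x):=\lim_{\eta\to0+}\operatorname{diam}S\big(U\cap B(x,\eta)\big).$$
Thus $S$ is continuous exactly when $o_S=0$. Theorem 2.4 allows us to reduce the oscillation by a fixed factor.

**Lemma 3.1.** *Let $S\colon U\to E^*$ be metrically monotone and $\delta\colon U\to\,]0,\infty[$ be continuous. Then there is a continuous monotone map $T\colon U\to E^*$ such that $Tx\in K_S(x,\delta(x))$ for all $x\in U$.*

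**Proof.** By Lemma 2.2, we may suppose that $\delta$ is $1$-Lipschitz. The same lemma, applied to the statement "$\eta\,o_S(x)<1$", gives a continuous positive function $\omega$ with $o_S<\omega$. Put $\omega_n:=(4/5)^n\omega$ and $\theta_n:=1-2^{-n}$. Starting from $S_0:=S$, we construct metrically monotone maps $S_n$ such that, for all $x\in U$,
$$o_{S_n}(x)<\omega_n(x)\qquad\text{and}\qquad S_nx\in K_S(x,\theta_n\delta(x)). \tag{3.1.1}$$

Suppose that $S_n$ has been constructed. Since $o_{S_n}<\omega_n$ and $\omega_n$ is continuous, Lemma 2.2 provides a positive $1$-Lipschitz function $\delta_n\le2^{-n-2}\delta$ such that
$$\operatorname{diam}K_{S_n}(x,3\delta_n(x))\le\omega_n(x)\quad\text{for all }x\in U. \tag{3.1.2}$$
Apply Theorem 2.4 to $S_n$ and $\delta_n$, obtaining $C_n$ and $D_n$, and let
$$S_{n+1}:=\tfrac12S_n+\tfrac14(C_n+D_n).$$
This map is metrically monotone, and $S_{n+1}x\in K_{S_n}(x,\delta_n(x))$. From (3.1.2),
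$$\|S_{n+1}x-S_nx\|\le\omega_n(x). \tag{3.1.3}$$

Let $y\in U\cap B(x,\delta_n(x))$. Then $\delta_n(y)\le2\delta_n(x)$, so (2.1.1) gives $D_ny\in K_{S_n}(x,3\delta_n(x))$. Hence $o_{D_n}\le\omega_n$. Since $C_n$ is continuous,
$$o_{S_{n+1}}\le\tfrac12\omega_n+\tfrac14\omega_n<\omega_{n+1}.$$
For the same $y$, we have $\theta_n\delta(y)\le\theta_n\delta(x)+\delta_n(x)$. So (3.1.1) and (2.1.1) give
$$S_ny+\delta_n(x)B^*\subset K_S\big(x,\theta_n\delta(x)+2\delta_n(x)\big)\subset K_S(x,\theta_{n+1}\delta(x)).$$
The last set is convex and weak\* closed. It therefore contains $K_{S_n}(x,\delta_n(x))$, and hence $S_{n+1}x$. This completes the induction.

By (3.1.3), $Tx:=\lim_nS_nx$ exists in norm, and $\|Tx-S_nx\|\le5\omega_n(x)$. The map $T$ is monotone, and $Tx\in K_S(x,\delta(x))$. For every $n$, we have $o_T\le o_{S_n}+10\omega_n\le11\omega_n$. Thus $T$ is continuous. ∎

In the next two proofs we use a simple observation. Let $T$ be monotone and $x,y\in U$. Let $y'=x+\theta(y-x)$ be the point of the segment from $x$ to $y$ with $\|y'-x\|=\min\{1,\|y-x\|\}$. Then
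$$q_T(y',x)\le\theta\,q_T(y,x)\le\min\big\{q_T(y,x),\ \|Ty-Tx\|\big\}. \tag{3.1.4}$$

**Lemma 3.2.** *There is a continuous, locally uniformly monotone map $L\colon E\to B^*$.*

**Proof.** Let $M$ and $d$ be as in Lemma 1.4. For $k\ge1$, Lemma 3.1 gives a continuous monotone map $T_k$ with $T_kx\in K_M(x,1/k)$. Since $\|T_kx\|\le2$, the map $L:=\sum_k2^{-k-1}T_k$ is continuous and monotone, with values in $B^*$.

Let $\|x-y\|\le1$, $u\in B(x,1/k)$ and $v\in B(y,1/k)$. From (1.4.3), $d(u,v)\ge d(x,y)-3/\sqrt k$ and
$$\langle x-y,Mu-Mv\rangle\ge d(u,v)^2-4/k.$$
Passing to weak\* closed convex hulls and allowing for the two errors of norm at most $1/k$, we obtain
$$q_{T_k}(x,y)\ge\Big(\big(d(x,y)-3/\sqrt k\big)^+\Big)^2-6/k .$$

Suppose that $q_L(y_j,x)\to0$. By (3.1.4), $q_{T_k}(y_j',x)\to0$ for each $k$. Thus $\limsup_jd(y_j',x)\le6/\sqrt k$ for each $k$. Consequently $y_j'\to x$, and so $y_j\to x$. ∎

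We can now prove the main result of the paper.

**Theorem 3.3.** *Let $E$ be any nonzero Banach space, $U\subset E$ be nonempty, open and convex, and $S\colon U\to E^*$ be monotone. Let $\varepsilon>0$, and let $\delta\colon U\to\,]0,\infty[$ be continuous. Then there is a norm-to-norm continuous, locally uniformly monotone map $T\colon U\to E^*$ such that, for all $x\in U$,*
$$Tx\in\overline{\operatorname{co}}^{\,w^*}S\big(U\cap B(x,\delta(x))\big)+\varepsilon B^* .$$
*Furthermore, $T$ is a homeomorphism of $U$ onto $T(U)$.*

**Proof.** By Lemma 1.4, $S+\frac\varepsilon3M$ is metrically monotone on $U$. Apply Lemma 3.1 to this map and the function $\min\{\delta,\varepsilon/3\}$. Adding $\frac\varepsilon3L$ to the resulting map gives $T$.

Local uniform monotonicity implies that $T$ is injective. If $Ty_j\to Tx$, then (3.1.4) gives $q_T(y_j',x)\to0$. Thus $y_j'\to x$, and so $y_j\to x$. ∎

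Theorem 3.3 applies to a monotone multifunction, on any open convex subset of its domain, by taking $S$ to be a selection.

**Example 3.4.** Let $S$ be a selection of the duality map of $E$, $\eta>0$ and $y\in B(x,\eta)$. Then $\|Sy\|\le\|x\|+\eta$ and
$$\langle x,Sy\rangle\ge\|x\|^2-5\eta\|x\|.$$
(Use $\langle x,Sy\rangle\ge\|y\|(\|y\|-\eta)$ if $\|x\|\ge2\eta$, and $\langle x,Sy\rangle\ge-\|x\|\|Sy\|$ otherwise.) So, for each $\varepsilon>0$, *every Banach space has a continuous, locally uniformly monotone map $T\colon E\to E^*$ such that*
$$\|Tx\|\le\|x\|+\varepsilon\qquad\text{and}\qquad\langle x,Tx\rangle\ge\|x\|^2-\varepsilon\|x\| .$$
Renorming cannot produce such a map in general. For instance, by Bourgain's theorem [3], no equivalent norm on $\ell_\infty/c_0$ has a strictly monotone duality map.

**Remark 3.5.** (a) We cannot require $T$ to be a gradient when $S$ is a subgradient selection. If the map in Example 3.4 were the derivative of a convex function $f$, then a sublevel set of $x\mapsto f(x)+f(-x)$ would be the unit ball of an equivalent Fréchet smooth norm. There is no such norm on $\ell_1$, or even on some Asplund spaces (Haydon [15]).

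(b) We cannot require $T$ to be uniformly continuous on bounded sets. Let $E=\ell_1$, and let $T$ have modulus of continuity $m$ on the unit ball. For $\sigma\in\{\pm1\}^n$, put $x_\sigma:=\frac1n\sum_i\sigma_ie_i$. Changing one sign at a time shows that the average of $\langle x_\sigma,Tx_\sigma\rangle$ is at most $\frac12m(2/n)$. In Example 3.4, this average is at least $1-\varepsilon$.

(c) We cannot replace $\varepsilon$ by an arbitrary positive continuous function. Let $S(x_1,x_2):=(\operatorname{sgn}x_1,0)$ on $\mathbb R^2$, and let both $\varepsilon$ and $\delta$ vanish at infinity. The second component of $T$ is nondecreasing in $x_2$ and vanishes at infinity, so it is zero. Monotonicity and continuity then make the first component independent of $x_2$. Letting $x_2\to\infty$, we see that it equals $\operatorname{sgn}x_1$ for $x_1\ne0$, contrary to continuity.

## 4 Applications of Section 3 to Yosida approximation

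In this section, $A$ is a nonempty monotone subset of $E\times E^*$, and $Ax:=\{x^*\colon(x,x^*)\in A\}$. Its domain may have empty interior. The classical Yosida approximants satisfy (4.1.1) below, and their convergence properties follow from it. We first obtain this inequality without continuity.

**Lemma 4.1.** *Let $\lambda>0$. There is a monotone map $S\colon E\to E^*$ such that, for all $x\in E$ and $(a,a^*)\in A$,*
$$\langle x-a,Sx-a^*\rangle\ge\tfrac\lambda2\big(\|Sx\|^2-\|a^*\|^2\big), \tag{4.1.1}$$
*and consequently*
$$\|Sx\|\le\|a^*\|+\tfrac2\lambda\|x-a\|. \tag{4.1.2}$$

**Proof.** The left side of (4.1.1) is at most $\|x-a\|(\|Sx\|+\|a^*\|)$, so (4.1.1) implies (4.1.2). Fix $(a_0,a_0^*)\in A$. The maps satisfying (4.1.2) for this point form a compact set in the topology of pointwise weak\* convergence. Each instance of (4.1.1), and each inequality $q_S(x,y)\ge0$, defines a closed subset of it. It therefore suffices to satisfy the conditions involving finitely many points $x_i\in E$ and $(a_j,a_j^*)\in A$, with $(a_0,a_0^*)$ among them.

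Let $F$ be a nonzero finite-dimensional subspace containing all the $x_i$ and $a_j$. Let $A_F$ be a maximally monotone subset of $F\times F^*$ containing the points $(a_j,a_j^*|_F)$. Rockafellar's surjectivity theorem [22, Section 29] says that, on a reflexive space, the sum of a maximally monotone multifunction and $\partial(\frac12\|\cdot\|^2)$ is surjective. Applying it to $\lambda^{-1}A_F^{-1}$ on $F^*$, we can write
$$x_i=z_i+\lambda u_i,\qquad(z_i,f_i)\in A_F,\qquad u_i\in\partial\big(\tfrac12\|\cdot\|^2\big)(f_i).$$
Then $\langle x_i-x_k,f_i-f_k\rangle\ge0$, and
$$\langle x_i-a_j,f_i-a_j^*|_F\rangle\ge\lambda\langle u_i,f_i-a_j^*|_F\rangle\ge\tfrac\lambda2\big(\|f_i\|^2-\|a_j^*\|^2\big).$$
Take $Sx_i$ to be a norm-preserving extension of $f_i$, and put $S:=0$ elsewhere. ∎

**Theorem 4.2.** *Let $A$ be a nonempty monotone subset of $E\times E^*$ and $\lambda,\varepsilon>0$. There is a continuous, locally uniformly monotone map $T\colon E\to E^*$ such that, for all $x\in E$ and $(a,a^*)\in A$,*
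$$\langle x-a,Tx-a^*\rangle\ge\tfrac\lambda2\big(\|Tx\|^2-\|a^*\|^2\big)-\varepsilon\big(1+\|x-a\|+\|a^*\|\big). \tag{4.2.1}$$

**Proof.** Let $S$ be as in Lemma 4.1, and let $0<\eta\le1$. Theorem 3.3 gives a continuous, locally uniformly monotone $T$ with $Tx\in K_S(x,\eta)$ for all $x$.

Fix $x$ and $(a,a^*)$, and put $m:=\|a^*\|+\frac2\lambda(\|x-a\|+1)$. By Lemma 4.1, each $f\in S(B(x,\eta))$ satisfies $\|f\|\le m$ and
$$\langle x-a,f-a^*\rangle-\tfrac\lambda2\|f\|^2\ge-\tfrac\lambda2\|a^*\|^2-\eta\big(m+\|a^*\|\big).$$
These conditions define a weak\* closed convex set, so they hold for some $f$ with $\|Tx-f\|\le\eta$. Replacing $f$ by $Tx$ decreases the left side by at most $\eta(\|x-a\|+\lambda m+\lambda)$. The total error is at most $c_\lambda\eta(1+\|x-a\|+\|a^*\|)$, where $c_\lambda$ depends only on $\lambda$. It suffices to take $\eta\le\varepsilon/c_\lambda$. ∎

We recall that $A$ is *of type (NI)* if, for all $(x^{**},x^*)\in E^{**}\times E^*$,
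$$\inf_{(a,a^*)\in A}\langle x^*-a^*,x^{**}-\widehat a\rangle\le0 .$$
We norm $E\times E^*$ by $\|(x,x^*)\|:=\sqrt{\|x\|^2+\|x^*\|^2}$.

**Theorem 4.3.** *Let $A$ be a maximally monotone subset of $E\times E^*$. For $n\ge1$, let $T_n$ be the map of Theorem 4.2 with $\lambda=1/n$ and $\varepsilon=1/n^2$.*

(a) *If $x_n\to x$ and $x^*$ is a weak\* cluster point of a bounded subsequence of $\{T_nx_n\}$, then $(x,x^*)\in A$.*

(b) *If $Ax\neq\emptyset$, then $\|T_nx\|\to\operatorname{dist}(0,Ax)$, and every weak\* cluster point of $\{T_nx\}$ is an element of $Ax$ of least norm. If $Ax=\emptyset$, then $\|T_nx\|\to\infty$.*

(c) *If $A$ is of type (NI), then, for all $n\ge2$ and $x\in E$,*
$$\operatorname{dist}\big((x,T_nx),A\big)\le\frac{6\,(1+\|T_nx\|)}n .$$

**Proof.** (a) Passing to the limit in (4.2.1) gives $\langle x-a,x^*-a^*\rangle\ge0$ for all $(a,a^*)\in A$. Now use maximality.

(b) If $a^*\in Ax$, then (4.2.1) with $a=x$ gives
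$$\|T_nx\|^2\le\|a^*\|^2+2(1+\|a^*\|)/n.$$
Thus $\limsup_n\|T_nx\|\le\operatorname{dist}(0,Ax)$. The remaining assertions follow from (a), weak\* compactness and the weak\* lower semicontinuity of the norm.

(c) By [23, Theorem 5.8 and Lemma 2.7(b)], a maximally monotone set of type (NI) is *$p$-dense*. This means that, for all $(x,x^*)\in E\times E^*$,
$$\inf_{(a,a^*)\in A}\Big[\tfrac12\|(x-a,x^*-a^*)\|^2+\langle x-a,x^*-a^*\rangle\Big]=0 .$$
Take $x^*:=T_nx$, and choose $(a,a^*)\in A$ for which the bracket is at most $1/n^2$. Write $u:=\|(x-a,x^*-a^*)\|$ and $\beta:=\|x^*\|$. Since $\|x-a\|\le u$ and $\|a^*\|\le\beta+u$, (4.2.1) gives
$$\frac{u^2}2\le\frac{2\beta u+u^2}{2n}+\frac{2+\beta+2u}{n^2}.$$
For $n\ge2$, the number $v:=nu/(1+\beta)$ therefore satisfies $v^2/4\le v+2$. Hence $v<6$. ∎

**Remark 4.4.** The reverse approximation in norm, of every point of $A$ by points of the graphs of the $T_n$, is impossible in general for any sequence of continuous maps. On $\ell_1$, the union of the graphs of such a sequence is separable, while the graph of $\partial\|\cdot\|$ is not.

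## 5 Applications of Section 3 to reflexivity

A map $T\colon E\to E^*$ is *coercive* if $\langle x,Tx\rangle/\|x\|\to\infty$ as $\|x\|\to\infty$. The Browder–Minty theorem (see [5]) says that a continuous, monotone, coercive map on a reflexive space is surjective. Gossez's example in [13] of a coercive multifunction without dense range is multivalued, and is defined on $\ell_1$. Sets that are not of type (NI) were constructed on $c_0$ in [6], and on further classes of spaces in [1].

Theorem 3.3 allows us to find a continuous example on every nonreflexive space. The proof combines the sign pattern of Gossez's operator with Krauss's representation of monotone maps by skew saddle functions [18].

**Theorem 5.1.** *Let $E$ be nonreflexive. Then there are a continuous, coercive, locally uniformly monotone map $T\colon E\to E^*$ and a sequence $\{x_m\}$ in $B(0,1)$ such that, for all $x\in E$,*
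$$\|Tx\|\ge\tfrac18\qquad\text{and}\qquad\liminf_{m\to\infty}\langle x-x_m,Tx\rangle\ge\tfrac14 .$$

**Proof.** By a result of James [16], there are $x_m\in B(0,1)$ and $f_n\in B^*$ such that
$$\langle x_m,f_n\rangle=\tfrac12\ \text{ if }n\le m,\qquad\langle x_m,f_n\rangle=0\ \text{ if }n>m.$$
(Take $z\in E^{**}$ with $\|z\|<1$ and $\operatorname{dist}(z,\widehat E)>\frac12$. Inductively, choose $f_n\in B^*$ vanishing at $x_1,\dots,x_{n-1}$ with $z(f_n)=\frac12$. Then use Helly's lemma to choose $x_n\in B(0,1)$ agreeing with $z$ on $f_1,\dots,f_n$.)

The $x_m$ are linearly independent. Let $P$ be their convex hull. For $a=\sum_n\alpha_nx_n\in P$ and $b\in P$, put
$$k(a,b):=\Big\langle b,\ f_1-\sum_n\alpha_n(f_n+f_{n+1})\Big\rangle .$$
This function is affine in each variable, and $k(x_n,x_m)=\frac12\operatorname{sgn}(n-m)$. Hence $k(a,b)=-k(b,a)$. It is $3$-Lipschitz in $b$, and therefore also in $a$. For each $a\in P$, we have $k(a,x_m)=-\frac12$ for all large $m$.

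For $x,y\in E$, define
$$H(x,y):=\sup_{a\in P}\inf_{b\in P}\big[k(a,b)+3\|y-b\|-3\|x-a\|\big],\qquad G(x,y):=\tfrac12\big(H(x,y)-H(y,x)\big).$$
The function $H$ agrees with $k$ on $P\times P$ and is $3$-Lipschitz in each variable. The inner infimum is convex in $y$ and jointly concave in $(x,a)$, so $H$ is convex in $y$ and concave in $x$. The function $G$ has all these properties of $H$, and also $G(x,y)=-G(y,x)$.

Let $\Delta(x):=\operatorname{dist}(x,P)$ and $\varphi:=4\Delta+\Delta^2$. Choose $Sx$ to be a subgradient at $x$ of the continuous convex function $G(x,\cdot)+\varphi$. Then $\|Sx\|\le7+2\Delta(x)$ and
$$\langle y-x,Sx\rangle\le G(x,y)+\varphi(y)-\varphi(x). \tag{5.1.1}$$
Interchanging $x$ and $y$ and adding shows that $S$ is monotone. Let $\eta:=1/100$. Theorem 3.3 gives a continuous, locally uniformly monotone $T$ with $Tx\in K_S(x,\eta)$ for all $x$.

Fix $x$, and write $\Delta:=\Delta(x)$. Choose $a\in P$ with $\|x-a\|\le\Delta+\eta$, and let $m$ be so large that $k(a,x_m)=-\frac12$. For $y\in B(x,\eta)$,
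$$G(y,x_m)\le-\tfrac12+3\Delta+6\eta,\qquad\varphi(y)\ge\varphi(x)-\eta(4+2\Delta),\qquad\|Sy\|\le8+2\Delta .$$
Since $\varphi(x_m)=0$, (5.1.1) gives
$$\langle x_m-x,Sy\rangle\le-\tfrac12-\Delta-\Delta^2+\eta(18+4\Delta).$$
We also have $\|x_m-x\|\le\Delta+2$. It follows that
$$\langle x-x_m,Tx\rangle\ge\tfrac12+\Delta+\Delta^2-\eta(20+5\Delta)\ge\tfrac18(\Delta+2)+\Delta^2 .$$
This proves both inequalities in the statement. Finally, $\|Tx\|\le9+2\Delta$, and so $\langle x,Tx\rangle\ge\Delta^2-2\Delta-9$. Since $|\Delta-\|x\||\le1$, the map $T$ is coercive. ∎

**Theorem 5.2.** *For a nonzero Banach space $E$, the following conditions are equivalent:*

(a) *$E$ is reflexive.*

(b) *Every continuous, monotone, coercive map $E\to E^*$ is surjective.*

(c) *Every continuous, locally uniformly monotone, coercive map $E\to E^*$ has dense range.*

(d) *The graph of every continuous monotone map $E\to E^*$ is of type (NI).*

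(e) *For every continuous monotone map $T\colon E\to E^*$ and every $\varepsilon>0$, there is $x\in B(0,1)$ such that $\langle x-y,Tx\rangle\le\varepsilon$ for all $y\in B(0,1)$.*

**Proof.** The implication (a)⟹(b) is the Browder–Minty theorem, and (b)⟹(c) is obvious. If $E$ is reflexive, then (d) is immediate, since $x^{**}=\widehat x$ for some $x\in E$ and we may take $(a,a^*):=(x,Tx)$. Also, (e) then follows from Theorem 6.1.

If $E$ is not reflexive, the map of Theorem 5.1 violates (c) and (e). It violates (d) at the point $(x^{**},0)$, where $x^{**}$ is a weak\* cluster point of $\{\widehat{x_m}\}$. ∎

## 6 Appendix: a weak\* Hartman–Stampacchia theorem

The result below is a standard consequence of the ideas of Debrunner–Flor [8] and Minty. We include the argument to make clear that it needs no reflexivity, provided that the map takes its values in the predual.

**Theorem 6.1.** *Let $Z$ be a Banach space and $Q$ be a nonempty, weak\* compact, convex subset of $Z^*$. Let $W\colon Q\to Z$ be norm-to-norm continuous and monotone. Then there is $z\in Q$ such that $\langle Wz,z'-z\rangle\ge0$ for all $z'\in Q$.*

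**Proof.** For $y\in Q$, the set
$$Q_y:=\{z\in Q\colon\langle Wy,y-z\rangle\ge0\}$$
is weak\* closed, because $Wy\in Z$. Let $F\subset Q$ be finite and nonempty. The finite-dimensional theorem of Hartman–Stampacchia [14], which follows from Brouwer's theorem, gives $z_F\in\operatorname{co}F$ with $\langle Wz_F,y-z_F\rangle\ge0$ for all $y\in F$. By monotonicity, $z_F\in\bigcap_{y\in F}Q_y$. Compactness now provides $z\in\bigcap_{y\in Q}Q_y$.

Given $z'\in Q$ and $0<\theta\le1$, take $y:=z+\theta(z'-z)$. Then $\langle Wy,z'-z\rangle\ge0$, and we let $\theta\to0$. ∎
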